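\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
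\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Perf}{\operatorname{\mathsf{Perf}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}

\begin{document}

\title[NCCRs for order polytopes]{Non-commutative crepant resolutions for order polytopes \\ via permutohedral varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Bergh conjectured that every Gorenstein toric singularity has a non-commutative crepant resolution (= NCCR).
We prove this, in every dimension, when the toric diagram is affinely equivalent to the order polytope of a finite poset.
This covers all parallelepipeds, all products of simplices, and the hypersurfaces $x_0\cdots x_a=y_0\cdots y_b$.
The same method applies to the anticanonical cones over permutohedral varieties.
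Using the semi-steady NCCRs attached to square faces, we also show that modules of rank one do not suffice for these singularities in general.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Overview and Motivations}

Van den Bergh \cite{VdB1,VdB2} observed that a crepant resolution is often derived equivalent to a non-commutative ring, and he proposed to regard such rings as resolutions in their own right.

\begin{definition}
Let $R$ be a Gorenstein normal domain and $M\neq0$ a reflexive $R$-module.
The ring $\End_R(M)$ is a \emph{non-commutative crepant resolution} (= \emph{NCCR}) of $R$ if it has finite global dimension and is a maximal Cohen-Macaulay $R$-module.
It is \emph{splitting} if $M$ is a direct sum of modules of rank one.
\end{definition}

A lattice polytope $\Delta\subset\RR^n$ of dimension $n$ defines the Gorenstein toric singularity $R_\Delta=k[\sigma^\vee\cap\ZZ^{n+1}]$, where $\sigma$ is the cone over $\Delta\times\{1\}$. We call $\Delta$ its \emph{toric diagram}.
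This paper is about the following problem.

\begin{conjecture}[{\cite[Conjecture~3.7]{VdB3}}]
\label{conj}
For every lattice polytope $\Delta$, the ring $R_\Delta$ has an NCCR.
\end{conjecture}

For simplices one takes a skew group algebra.
For polygons the conjecture was proved by Broomhead using dimer models \cite{Bro}; see \cite{SV2} for another proof.
In higher dimension it is known for quasi-symmetric torus representations \cite{SV1}, for class groups of rank one \cite{Tom,MS2}, and for several further families, including certain Hibi rings (see e.g., \cite{HiN,MS1}).
Recently Hanihara and Nakajima \cite{HaN} constructed NCCRs from total spaces of vector bundles of higher rank.
A basic difficulty is that splitting NCCRs need not exist from dimension four on \cite[Example~10.1]{SV1}.

Also relevant is the work of Nakajima \cite{Nak} on parallelograms.
He studies $\End_R(M)$ one row $\Hom_R(M_i,M)$ at a time, and calls a generator $M$ \emph{semi-steady} if each row lies in $\add M$ or in $\add M^*$.
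He then reads this condition in the class group.
If $M$ gives a splitting NCCR of a toric singularity and both kinds of rows are needed, then $\Cl(R)$ has rank one, and modulo torsion the summands occupy two consecutive multiples of one class \cite[Theorem~2.6 and its proof]{Nak}.
Every parallelogram has such an NCCR, given by a square dimer model \cite[Theorem~4.2]{Nak}.

It is natural to test Conjecture~\ref{conj} on polytopes with many square faces, such as cubes and products of simplices.
Their class groups are large: the rank is $2^n-n-1$ for the $n$-cube, and $ab$ for the product of simplices of dimensions $a$ and $b$.
Each square face imposes its own condition of two consecutive classes, and these conditions compete with each other.
To our knowledge, the conjecture was open for both families.

\subsection{NCCRs for order polytopes}

The \emph{order polytope} of a finite poset $\Pi$ is
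\[
\calO(\Pi)=\{x\in[0,1]^\Pi \mid x_p\ge x_q \text{ whenever } p\le q\}.
\]
Its vertices are the indicator vectors of the order ideals of $\Pi$ \cite{Sta}.
An antichain gives a cube, and a disjoint union of chains gives a product of simplices.
Note that we use $\calO(\Pi)$ as a toric diagram; the Hibi ring of $\Pi$ belongs to the dual cone.

\begin{theorem}[{see Theorem~\ref{main_thm} for a more general statement}]
\label{main_intro}
Let $\Delta$ be a lattice polytope which is the image of an order polytope under a real affine isomorphism.
Then $R_\Delta$ has an NCCR $\End_{R_\Delta}(M)$ such that $R_\Delta$ is a direct summand of $M$.
If $\Delta=\calO(\Pi)$, this NCCR is derived equivalent to the crepant resolution given by the canonical triangulation of $\calO(\Pi)$.
\end{theorem}

\begin{corollary}
\label{cor_intro}
The following rings have NCCRs.
\begin{enumerate}[\rm (1)]
\item The toric singularity of any lattice parallelepiped.
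\item Any fibre product of normal crossing degenerations
\[
k[x_{ij}\mid 1\le i\le l,\ 0\le j\le a_i]\Big/\Big(\prod_jx_{1j}-\prod_jx_{ij}\ \Big|\ 2\le i\le l\Big),
\]
and in particular the hypersurface $x_0\cdots x_a=y_0\cdots y_b$.
\end{enumerate}
\end{corollary}

We also obtain NCCRs of the anticanonical cones over all permutohedral varieties (Corollary~\ref{cor_cone}).
We do not prove Conjecture~\ref{conj} for arbitrary polytopes.
The next result shows that no choice of divisor classes alone could give Theorem~\ref{main_intro}. The bound in it is not meant to be sharp.

\begin{theorem}[{see Section~\ref{sec_ex}}]
\label{nonsplit}
If $b\ge64$, the hypersurface $x_0x_1x_2=y_0\cdots y_b$ has no splitting NCCR.
\end{theorem}

For Theorem~\ref{nonsplit} we take an idea from \cite{Nak}: to view summands as consecutive multiples of a single class.
We apply this idea directly to every square face.
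For Theorem~\ref{main_intro} we work in Verdier quotients.
We list line bundles in strings of consecutive multiples, and only ask that each has no positive self-extensions \emph{modulo its predecessors}.
A dual multiple $\calO(-p)$ is harmless as long as it occurs with the shift $[p]$.

Turning such a list into a tilting object is an instance of silting reduction \cite{AI,IY}, and extends the universal extensions of \cite{VdB1,HP}.
The closest precursor of our treatment of a single string is the work of Toda and Uehara \cite{TU}, who add powers of an ample line bundle one by one.
Our contribution is a positivity condition which survives each quotient (Proposition~\ref{key_prop}), and which therefore allows an induction over permutohedral varieties (Theorem~\ref{chain_thm}).
These varieties have well-known exceptional collections (see e.g., \cite{CT}), but we need tilting objects on their non-compact open subsets.

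In Section~\ref{sec_chain} we introduce presilting chains and prove their basic properties.
Section~\ref{sec_perm} collects facts on permutohedral varieties.
We prove Theorem~\ref{main_intro} in Section~\ref{sec_main}.
Section~\ref{sec_ex} contains examples and the proof of Theorem~\ref{nonsplit}.

\subsection*{Notations and Conventions}
The field $k$ is algebraically closed of characteristic zero, and varieties are quasi-projective.
We write $\sfD(Y)$ for the unbounded derived category of quasi-coherent sheaves on $Y$.
The functors $f_*$, $f^*$ and $\otimes$ are derived.

The letters $\calC,\calD$ denote compactly generated stable $\infty$-categories.
For compact objects $G_i$, we write $\langle G_1,\dots,G_s\rangle$ for the localizing subcategory they generate.
A \emph{preaisle} is a class of objects closed under direct sums, extensions and $[1]$.
It is then closed under cones and under homotopy colimits of sequences.
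An exact functor preserving direct sums sends the preaisle generated by some objects into the preaisle generated by their images.

\section{\bf Basic properties of presilting chains}
\label{sec_chain}

\subsection{From chains to NCCRs}

An object $T$ is \emph{presilting} if $\Hom(T,T[q])=0$ for all $q>0$.

\begin{definition}
A \emph{presilting chain} of $\calC$ is a finite sequence of compact objects $G_1,\dots,G_N$ such that $\calC=\langle G_1,\dots,G_N\rangle$ and each $G_i$ is presilting (possibly zero) in $\calC/\langle G_1,\dots,G_{i-1}\rangle$.
\end{definition}

\begin{lemma}
\label{concat}
\begin{enumerate}[\rm (a)]
\item Let $\calD\subset\calC$ be generated by compact objects of $\calC$.
A presilting chain of $\calD$, followed by compact objects of $\calC$ whose images form a presilting chain of $\calC/\calD$, is a presilting chain of $\calC$.
\item Suppose that $\calC$ is generated by finitely many mutually orthogonal subcategories, each having a presilting chain of objects compact in $\calC$.
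Then the concatenation of these chains is a presilting chain of $\calC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For localizing subcategories $\calD'\subset\calD\subset\calD''$, the functor $\calD/\calD'\to\calC/\calD'$ is fully faithful, and $(\calC/\calD)/(\calD''/\calD)\simeq\calC/\calD''$.
This gives (a).
A quotient by $\calD$ does not change morphisms between objects orthogonal to $\calD$, so (b) follows from (a).
\end{proof}

Let $\pi\colon X\to\Spec R$ be a projective crepant resolution of a normal Gorenstein affine variety.
Then $\pi^!R\cong\calO_X$. Hence Grothendieck duality gives, for $F,F'\in\Perf X$,
\begin{equation}
\label{duality}
\RHom_R(\RHom_X(F,F'),R)\cong\RHom_X(F',F).
\end{equation}
The first half of the next proof is the argument of silting reduction (cf.\ \cite[Section~3]{IY}), and the second half is standard (cf.\ \cite{IW}).

\begin{proposition}
\label{glue}
Suppose that $\sfD(X)$ has a presilting chain $G_1,\dots,G_N$ with $G_1=\calO_X$.
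Then $X$ has a tilting complex $T$ with $\calO_X$ as a direct summand.
The complex $M=\RHom_X(\calO_X,T)$ is a maximal Cohen-Macaulay module with $R$ as a direct summand, and $\End_R(M)\cong\End_X(T)$ is an NCCR derived equivalent to $X$.
\end{proposition}

\begin{proof}
Suppose that we have a presilting object $T$ with $\thick T=\thick(G_1,\dots,G_{i-1})$, and put $G=G_i$.
We modify $G$ without changing its image modulo $T$.
Recall that $\bigoplus_q\Hom(F,F'[q])$ is a finitely generated $R$-module for perfect $F,F'$.

Let $p$ be maximal with $\Hom(T,G[p])\neq0$, and suppose that $p>0$.
Generators of this module give a morphism $T^{\oplus a}[-p]\to G$, and we replace $G$ by its cone.
Since $T$ is presilting, we now have $\Hom(T,G[q])=0$ for $q\ge p$.
After finitely many steps this holds for all $q>0$.

Next let $p$ be maximal with $\Hom(G,T[p])\neq0$, and suppose that $p>0$.
Generators give a triangle $T^{\oplus a}[p-1]\to G'\to G\to T^{\oplus a}[p]$.
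Then $\Hom(G',T[q])=0$ for $q\ge p$, and still $\Hom(T,G'[q])=0$ for $q>0$.
Repeating this, we may assume that
\[
\Hom(T,G[q])=0=\Hom(G,T[q])\qquad(q>0).
\]

Let $f\colon G\to G[q]$ with $q>0$.
It vanishes in $\sfD(X)/\langle T\rangle$, so it factors through some $Y\in\thick T$ by \cite[Theorem~2.1]{Nee}.
After adding a summand to $Y$, there is a triangle $Y'\to Y\to Y''$ in which $Y'$ is an iterated extension of objects of $\add T[s]$ with $s\le0$, and $Y''$ is one with $s\ge1$ \cite[Proposition~2.17]{AI}.
We have $\Hom(G,Y'')=0$ and $\Hom(Y',G[q])=0$, so $f=0$.
Thus $T\oplus G$ is presilting.
By induction we obtain a presilting generator $T$ of $\Perf X$ containing $\calO_X$.

The complex $\Lambda=\RHom_X(T,T)$ has cohomology in degrees $\le0$.
By \eqref{duality} it is isomorphic to $\RHom_R(\Lambda,R)$, which has cohomology in degrees $\ge0$.
Hence $T$ is tilting and $\Ext^{>0}_R(\Lambda,R)=0$, that is, $\Lambda$ is maximal Cohen-Macaulay.
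So is its summand $M$.
The morphism $\pi$ is an isomorphism outside a subset of codimension at least two in $\Spec R$.
Therefore $\Lambda\to\End_R(M)$ is a map of reflexive modules which is bijective in codimension one, hence bijective.
Finally, since $X$ is smooth, $\Lambda$ has finite global dimension and is derived equivalent to $X$ \cite{KK}.
\end{proof}

\subsection{Linear categories}

A category $\calC$ is \emph{$Y$-linear} if $\sfD(Y)$ acts on it, preserving colimits in each variable.
We use the following standard facts (see e.g., \cite{BFN,Nee,Ste}). Here $G$ and the $G_i$ are compact.

\begin{enumerate}[(L1)]
\item The functor $P\mapsto P\otimes G$ sends perfect complexes to compact objects.
Its right adjoint $\sHom_Y(G,-)\colon\calC\to\sfD(Y)$ preserves direct sums and satisfies $\sHom_Y(G,P\otimes F)\cong P\otimes\sHom_Y(G,F)$.
A morphism $f\colon Y\to Y'$ makes $\calC$ a $Y'$-linear category, with $\sHom_{Y'}=f_*\sHom_Y$.

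\item Let $\calD=\langle G_1,\dots,G_s\rangle_Y$ be the localizing subcategory generated by the $P\otimes G_i$ with $P\in\Perf Y$.
Then $\calD$ and $\calC/\calD$ are $Y$-linear, and the quotient functor preserves compact objects.
Suppose that $F\to F'$ has its cone in $\calD$, and that $\sHom_Y(G_i,F')=0$ for all $i$.
Then $\sHom_Y(G,F)$, computed in $\calC/\calD$, equals $\sHom_Y(G,F')$, computed in $\calC$.
If $Y\to Y'$ is affine, then $\calD=\langle G_1,\dots,G_s\rangle_{Y'}$.

\item For an open immersion $\iota\colon U\to Y$, the functor $F\mapsto F_U=\iota_*\calO_U\otimes F$ is a localization onto a $U$-linear category $\calC_U$.
It preserves compact objects, it commutes with the quotients in (L2), and $\sHom_U(G_U,F_U)=\iota^*\sHom_Y(G,F)$.
\end{enumerate}

We say that $F$ is \emph{supported on} a closed subset $Z$ if $F_{Y\setminus Z}=0$.
If moreover $Z\subset U$, the Mayer-Vietoris triangle gives $F\cong F_U$.
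Thus restriction to $U$ is fully faithful on objects supported on $Z$, and objects supported on disjoint closed subsets are orthogonal.

\subsection{Consecutive multiples of one class}

For a smooth projective variety $B$, let $\calN(B)\subset\sfD(B)$ be the preaisle generated by the nef line bundles.
If $B$ is a point, its objects have no cohomology in positive degrees.
Put $P=B\times\PP^r$, with projection $\tau\colon P\to B$.
Let $\calR\subset\sfD(P)$ be the preaisle generated by the objects
\[
N\boxtimes\calO(-p)[p]\qquad(N\text{ a nef line bundle on }B,\ 0\le p\le r),
\]
and write $\calR(j)=\calR\otimes\calO(j)$.

\begin{lemma}
\label{R_lem}
We have $\calR(-1)[1]\subset\calR$, $\ \calR\otimes\calR\subset\calR$, and $\tau_*\calR\subset\calN(B)$.
\end{lemma}

\begin{proof}
It suffices to check these on generators.
The Koszul complex shows that $\calO(-r-1)[r]$ is an iterated extension of sums of the $\calO(-p)[p]$ with $0\le p\le r$.
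This gives the first inclusion, and the second follows by iterating it.
The third holds because $\calO(-p)$ has no cohomology for $1\le p\le r$.
\end{proof}

The following proposition is the key step. Its conclusion is stronger than a vanishing statement, and this is what will allow us to iterate it.

\begin{proposition}
\label{key_prop}
Let $\calC$ be $P$-linear, and let $G$ be a compact object with $\sHom_P(G,G)\in\calR$.
Put $G(j)=\calO(j)\otimes G$.
Then for $0\le j\le r$ we have
\[
\sHom_B(G(j),G(j))\in\calN(B)\quad\text{in the quotient }\ \calC/\langle G(0),\dots,G(j-1)\rangle_B.
\]
\end{proposition}

\begin{proof}
The case $j=0$ follows from Lemma~\ref{R_lem}, so let $j\ge1$.
Let $K\mapsto K'$ be the right adjoint to the inclusion of $\langle\calO,\dots,\calO(j-1)\rangle_B$ in $\sfD(P)$.
It is exact and preserves direct sums.
The counit $K'\to K$ is characterized by inducing isomorphisms
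\begin{equation}
\label{counit}
\tau_*(K'(-l))\cong\tau_*(K(-l))\qquad(0\le l<j).
\end{equation}
We claim that
\begin{equation}
\label{claim}
K\in\calR(j)\ \Longrightarrow\ K'\in\calR(j-1).
\end{equation}
It is enough to treat $K=N\boxtimes\calO(j-p)[p]$ with $0\le p\le r$.
\begin{itemize}
\item If $1\le p\le j$, then $K'=K$, which lies in $\calR(j-1)[1]$.
\item If $j<p\le r$, then $-r<j-p-l<0$ for $0\le l<j$, so $K'=0$.
\item If $p=0$, put $V=H^0(\PP^r,\calO(1))$ and consider the truncated Koszul complex
\[
C=\big[\textstyle\bigwedge^jV\otimes\calO\to\cdots\to\bigwedge^2V\otimes\calO(j-2)\to V\otimes\calO(j-1)\big],
\]
with its last term in degree $0$.
Twist the cone of $C\to\calO(j)$ by $\calO(-l)$, where $0\le l<j$.
No term has higher cohomology, and the global sections form the strand of degree $j-l>0$ of the Koszul complex of the polynomial ring.
This strand is exact.
Hence $K'=N\boxtimes C$, which lies in $\calR(j-1)$.
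\end{itemize}
This proves \eqref{claim}.

Put $\calA=\sHom_P(G,G)$ and $F_0=G(j)$.
Given $F_t$, let $K_t=\sHom_P(G,F_t)$, and let $F_{t+1}$ be the cone of the morphism $K_t'\otimes G\to F_t$ adjoint to $K_t'\to K_t$.
By (L1) we obtain triangles
\[
K_t'\otimes\calA\longrightarrow K_t\longrightarrow K_{t+1}\longrightarrow K_t'\otimes\calA[1].
\]
We have $K_0=\calA(j)\in\calR(j)$.
If $K_t\in\calR(j)$, then \eqref{claim} and Lemma~\ref{R_lem} give
\[
K_t'\otimes\calA[1]\in\calR(j-1)[1]\subset\calR(j).
\]
Hence $K_t\in\calR(j)$ for all $t$.
Let $F_\infty$ be the homotopy colimit of the $F_t$.
Then $K_\infty=\sHom_P(G,F_\infty)$ is the homotopy colimit of the $K_t$, so it also lies in $\calR(j)$.

The counit $K_t'\to K_t$ factors through $K_t'\otimes\calA$, so its composite with $K_t\to K_{t+1}$ is zero.
By \eqref{counit}, the map $\tau_*(K_t(-l))\to\tau_*(K_{t+1}(-l))$ is zero for $0\le l<j$.
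Therefore
\[
\sHom_B(G(l),F_\infty)=\tau_*(K_\infty(-l))=0\qquad(0\le l<j).
\]
The cone of $F_0\to F_\infty$ lies in $\langle G(0),\dots,G(j-1)\rangle_B$ by construction.
By (L2), the complex in the statement is $\tau_*(K_\infty(-j))$, which lies in $\tau_*\calR\subset\calN(B)$.
\end{proof}

\section{\bf Permutohedral varieties}
\label{sec_perm}

We refer to \cite{CLS} for toric geometry, and to \cite{LM,CT} for the varieties below.

\subsection{Nef line bundles}

Let $E$ be a set with $n\ge1$ elements, and write $e_S\in\ZZ^E$ for the indicator vector of $S\subset E$.
The \emph{permutohedral variety} $\Sigma_E$ is the smooth projective toric variety with lattice $\ZZ^E/\ZZ e_E$ whose maximal cones are the chambers
\[
\{x_{p_1}\ge x_{p_2}\ge\cdots\ge x_{p_n}\},\qquad E=\{p_1,\dots,p_n\}.
\]
Its rays are spanned by the $e_S$ with $\emptyset\ne S\subsetneq E$, and we denote the corresponding divisors by $D_S$.

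Let $\varphi$ be a function on $\RR^E$ which is integral linear on each chamber.
Subtracting an integral linear form, we may assume that $\varphi(e_E)=0$, and then $\varphi$ defines the line bundle $\calO(\sum_S\varphi(e_S)D_S)$.
Every line bundle arises in this way, and it is nef if and only if $\varphi$ is convex.
We will use the nef line bundles
\[
\alpha_E\ \leftrightarrow\ \max_{p\in E}x_p,\qquad
\beta_E\ \leftrightarrow\ -\min_{p\in E}x_p,\qquad
L_{pq}\ \leftrightarrow\ \max(x_p,x_q).
\]
The bundle $\alpha_E$ defines a birational morphism $h_E\colon\Sigma_E\to\PP^{n-1}$.

A convex $\varphi$ is the support function of the base polytope of the submodular function $S\mapsto\varphi(e_S)$.
The lattice points of this polytope give a basis of sections, and the higher cohomology vanishes \cite[Theorem~9.2.3]{CLS}.
After a translation, these lattice points are the bases of a discrete polymatroid.
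We need two known results.

\begin{enumerate}[(P1)]
\item Every lattice point of the Minkowski sum of two integral base polytopes is a sum of lattice points of the two summands \cite[Corollary~46.2c]{Sch}.
\item The ideal generated by the monomials whose exponents are the bases of a discrete polymatroid has a linear resolution (\cite{HT}; see also \cite[Section~12.6]{HH}).
\end{enumerate}

\begin{lemma}
\label{regular}
Let $N$ be a nef line bundle on $\Sigma_E$.
Then $(h_E)_*N$ is an iterated extension of sums of the objects $\calO(-p)[p]$ with $0\le p\le n-1$.
\end{lemma}

\begin{proof}
Since $H^{>0}(N\otimes\alpha_E^e)=0$ for all $e\ge0$, the complex $(h_E)_*N$ is the sheaf associated with the graded module $\bigoplus_{e\ge0}H^0(N\otimes\alpha_E^e)$.
By (P1) this module is generated in degree $0$.
Up to a shift of the grading, it is therefore an ideal as in (P2).
We sheafify its linear resolution, which has length at most $n-1$.
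\end{proof}

\subsection{The tower of blow-ups}
\label{subsec_tower}

For $1\le m\le n$, let $Y_m$ be the toric variety whose maximal cones are
\begin{equation}
\label{cones}
\{x_{p_1}\ge\cdots\ge x_{p_m}\ge x_q\ \text{ for all } q\notin S\},\qquad S=\{p_1,\dots,p_m\}.
\end{equation}
Such a cone is spanned by a basis of the lattice, namely the $e_{\{p_1,\dots,p_i\}}$ with $i<m$ and the $-e_q$ with $q\notin S$.
Thus $Y_m$ is smooth, $Y_1=\PP^{n-1}$, and $Y_n=\Sigma_E$.

Let $|S|=m<n$, and let $Z_S\subset Y_m$ be the orbit closure of the cone spanned by the $-e_q$ with $q\notin S$.
These generators sum to $e_S$.
The $Z_S$ are disjoint of codimension $n-m$, and $Y_{m+1}\to Y_m$ is the blow-up along their union.
The exceptional divisor over $Z_S$ pulls back to $D_S$ on $\Sigma_E$, because no later centre is contained in it.

Let $U_S\subset Y_m$ be the union of the charts \eqref{cones} with the given $S$.
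It is an open neighbourhood of $Z_S$.
Forgetting the coordinates outside $S$ gives an affine morphism
\[
\rho\colon U_S\longrightarrow\Sigma_S.
\]
The preimage $V_S\subset\Sigma_E$ of $U_S$ is the union of the charts of the chambers containing $e_S$.
It is the total space of a line bundle over $D_S\cong\Sigma_S\times\Sigma_{E\setminus S}$.
On these chambers $\calO(-D_S)$ corresponds to the function $\max_{q\notin S}x_q-\min_{p\in S}x_p$.
Therefore
\begin{equation}
\label{star}
V_S=\Spec_{D_S}\bigoplus_{e\ge0}(\beta_S\boxtimes\alpha_{E\setminus S})^e,
\end{equation}
and $\calO(-D_S)|_{V_S}$ is the pullback of $\beta_S\boxtimes\alpha_{E\setminus S}$.

Put $r=n-m-1$.
Composing the projection to $D_S$ with $\mathrm{id}\times h_{E\setminus S}$, we obtain
\[
g_S\colon V_S\longrightarrow\Sigma_S\times\PP^r.
\]

\begin{lemma}
\label{local_pos}
If $\calA\in\calN(\Sigma_E)$, then $(g_S)_*(\calA|_{V_S})$ lies in the preaisle $\calR$ of $\Sigma_S\times\PP^r$.
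\end{lemma}

\begin{proof}
We may assume that $\calA$ is a nef line bundle.
Its restriction to $D_S$ has the form $N\boxtimes N'$ with $N$ and $N'$ nef.
Its restriction to $V_S$ is the pullback of this bundle, since $V_S$ is a line bundle over the smooth variety $D_S$.
By \eqref{star}, the direct image is
\[
\bigoplus_{e\ge0}(N\otimes\beta_S^e)\boxtimes(h_{E\setminus S})_*(N'\otimes\alpha_{E\setminus S}^e).
\]
The first factors are nef, and Lemma~\ref{regular} applies to the second factors.
\end{proof}

\section{\bf NCCRs arising from permutohedral varieties}
\label{sec_main}

We first construct presilting chains.
The statement concerns arbitrary linear categories, because the quotients that occur in the induction are not derived categories of varieties.

\begin{theorem}
\label{chain_thm}
Let $\calC$ be $\Sigma_E$-linear, and let $G$ be a compact object such that
\[
\calC=\langle G\rangle_{\Sigma_E}\qquad\text{and}\qquad\sHom_{\Sigma_E}(G,G)\in\calN(\Sigma_E).
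\]
Then $\calC$ has a presilting chain $L_1\otimes G,\dots,L_N\otimes G$, where the $L_i$ are line bundles on $\Sigma_E$ and $L_1=\calO$.
\end{theorem}

\begin{proof}
We use induction on $n=|E|$.
Put $\calC_m=\langle G\rangle_{Y_m}$, so that $\calC_1\subset\cdots\subset\calC_n=\calC$.

\medskip\noindent\textbf{Step 1: the first string.}
By Lemma~\ref{regular}, we can apply Proposition~\ref{key_prop} with $B$ a point and $P=Y_1=\PP^{n-1}$.
The bundles $\calO,\dots,\calO(n-1)$ generate $\sfD(\PP^{n-1})$.
Hence
\[
G,\ \alpha_E\otimes G,\ \dots,\ \alpha_E^{n-1}\otimes G
\]
is a presilting chain of $\calC_1$. This also settles the case $n=1$.

Now fix $1\le m<n$, and put $r=n-m-1$.
By Lemma~\ref{concat}(a), it remains to find a presilting chain of $\calC_{m+1}/\calC_m$ made of twists of $G$ by line bundles on $Y_{m+1}$.

\medskip\noindent\textbf{Step 2: separating the centres.}
We work in the $Y_m$-linear category $\calC/\calC_m$.
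For $|S|=m$ and $0\le j\le r$, put $G_{S,j}=\calO(-jD_S)\otimes G$ and
\[
\calQ_{S,j}=\langle G_{S,1},\dots,G_{S,j}\rangle_{Y_m}\subset\calC/\calC_m,\qquad\calQ_{S,0}=0.
\]
Over $Y_m\setminus Z_S$ the object $G_{S,j}$ is isomorphic to $G$, which is zero in $\calC/\calC_m$.
Hence all objects of $\calQ_{S,r}$ are supported on $Z_S$.
In particular, the $\calQ_{S,r}$ are mutually orthogonal.

By the blow-up formula \cite{Orl}, the category $\sfD(Y_{m+1})$ is generated over $Y_m$ by the $j$-th powers of the ideal sheaves of the exceptional divisors, with $0\le j\le r$.
So the $\calQ_{S,r}$ generate $\calC_{m+1}/\calC_m$.
By Lemma~\ref{concat}, it suffices to find, for each $S$ and $1\le j\le r$, a presilting chain of $\calQ_{S,j}/\calQ_{S,j-1}$ made of twists of $G_{S,j}$ by line bundles on $Y_m$.

\medskip\noindent\textbf{Step 3: restriction to a neighbourhood of a centre.}
Since $Z_S\subset U_S$, restriction to $U_S$ is fully faithful on $\calQ_{S,r}$.
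Regard $\calC_{V_S}$ as linear over $\Sigma_S\times\PP^r$ through $g_S$, and write $H=G_{V_S}$.
As $\rho$ is affine, (L2) and (L3) give
\[
(\calC/\calC_m)_{U_S}\simeq\calC_{V_S}/\langle H\rangle_{\Sigma_S}.
\]
By \eqref{star}, the object $G_{S,j}$ restricts to $\beta_S^j\otimes H(j)$.
Restriction preserves direct sums and sends generators to generators, so it induces an equivalence
\begin{equation}
\label{subquot}
\calQ_{S,j}/\calQ_{S,j-1}\ \simeq\ \langle H(0),\dots,H(j)\rangle_{\Sigma_S}\big/\langle H(0),\dots,H(j-1)\rangle_{\Sigma_S}.
\end{equation}

\medskip\noindent\textbf{Step 4: the induction.}
By (L1), (L3) and Lemma~\ref{local_pos}, we have $\sHom_{\Sigma_S\times\PP^r}(H,H)\in\calR$.
The right hand side of \eqref{subquot} is $\Sigma_S$-linear, and it is generated over $\Sigma_S$ by the compact object $H(j)$.
Proposition~\ref{key_prop} shows that $\sHom_{\Sigma_S}(H(j),H(j))\in\calN(\Sigma_S)$ in this category.
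Since $|S|<n$, it has a presilting chain of objects $L\otimes H(j)$, where the $L$ are line bundles on $\Sigma_S$.

As $Y_m$ is smooth, each $\rho^*(L\otimes\beta_S^{-j})$ extends to a line bundle $\widetilde L$ on $Y_m$.
Under \eqref{subquot}, the object $\widetilde L\otimes G_{S,j}$ corresponds to $L\otimes H(j)$.
These objects form the required chain.
\end{proof}

We can now prove our main theorem. It does not require $R$ to be toric.

\begin{theorem}
\label{main_thm}
Let $X\to\Spec R$ be a projective crepant resolution of a normal Gorenstein affine variety.
Suppose that there is an affine morphism $g\colon X\to\Sigma_E$ with $g_*\calO_X\in\calN(\Sigma_E)$.
Then $X$ has a tilting complex containing $\calO_X$, and $R$ has an NCCR $\End_R(M)$, derived equivalent to $X$, with $R$ a direct summand of $M$.
\end{theorem}

\begin{proof}
The category $\sfD(X)$ is $\Sigma_E$-linear, and $\sHom_{\Sigma_E}(\calO_X,\calO_X)=g_*\calO_X$.
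Since $g$ is affine, $\sfD(X)=\langle\calO_X\rangle_{\Sigma_E}$.
Apply Theorem~\ref{chain_thm} and Proposition~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_intro}]
First let $\Delta=\calO(\Pi)$ and $R=R_\Delta$.
Let $E$ be obtained from $\Pi$ by adding a least element $\hat0$ and a greatest element $\hat1$.
Put
\[
\sigma=\{x\in\RR^E/\RR e_E\mid x_p\ge x_q\text{ whenever }p\le q\}.
\]
Normalizing $x_{\hat1}=0$, we see that $\sigma$ is the cone over $\calO(\Pi)$, with height function $x_{\hat0}$.
It is the union of the chambers given by the linear extensions of $\Pi$, and these chambers form the canonical triangulation of \cite{Sta}.
They define an open toric subvariety $g\colon X_\Pi\hookrightarrow\Sigma_E$.
The morphism $X_\Pi\to\Spec R$ is proper and birational, and it is projective because $X_\Pi$ is quasi-projective.
The rays of $X_\Pi$ are those of $\sigma$, so the morphism is small, hence crepant.

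For $p<q$, the nef bundle $L_{pq}$ has a section whose divisor is the sum of the $D_S$ with $q\in S$ and $p\notin S$.
Let $s$ be the product of these sections; it is a section of $L=\bigotimes_{p<q}L_{pq}$.
It vanishes on $D_S$ exactly when $S$ is not an order ideal.
Thus $X_\Pi=\{s\neq0\}$.
It follows that $g$ is affine and that
\begin{equation}
\label{colim}
g_*\calO_{X_\Pi}=\varinjlim\big(\calO\xrightarrow{s}L\xrightarrow{s}L^2\xrightarrow{s}\cdots\big)\ \in\ \calN(\Sigma_E).
\end{equation}
Theorem~\ref{main_thm} now gives the required NCCR $\Lambda=\End_R(M)$.

Next let $\Delta$ be any lattice polytope affinely isomorphic to $\calO(\Pi)$.
The vertices of $\calO(\Pi)$ affinely generate $\ZZ^\Pi$, so the isomorphism has integer coefficients.
Hence $R_\Delta$ is defined by the same cone $\sigma$ with a finer lattice, and $R_\Delta=R^A$ for a finite subgroup $A$ of the torus.
The ray generators have height one and so remain primitive.
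Thus $A$ acts freely in codimension one on $\Spec R$.

All line bundles on $X_\Pi$ are equivariant for the torus, and in the proof of Proposition~\ref{glue} we may choose homogeneous generators.
So we may assume that $M$ is equivariant.
The skew group algebra $\Lambda*A$ has finite global dimension and is maximal Cohen-Macaulay over $R^A$.
The natural map $\Lambda*A\to\End_{R^A}(M)$ is bijective in codimension one by Galois descent, hence bijective by reflexivity.
Therefore $M$ gives an NCCR of $R^A$, and it has $R^A$ as a direct summand.
\end{proof}

Corollary~\ref{cor_intro} follows by taking for $\Pi$ an antichain, or a disjoint union of chains with $a_1,\dots,a_l$ elements.
Here is a second application.

\begin{corollary}
\label{cor_cone}
For $|E|\ge2$, the ring $R=\bigoplus_{e\ge0}H^0(\Sigma_E,\omega^{-e})$ has an NCCR which is derived equivalent to the total space $X$ of the canonical bundle $\omega$ of $\Sigma_E$.
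\end{corollary}

\begin{proof}
The convex function $\max_px_p-\min_px_p$ equals $1$ on every $e_S$, so $\omega^{-1}\cong\alpha_E\otimes\beta_E$ is nef.
The fan of $X$ is the cone over a unimodular triangulation of the lattice polytope $\{\max_px_p-\min_px_p\le1\}$, which is the toric diagram of $R$.
Thus $X\to\Spec R$ is a projective crepant resolution.
The projection $g\colon X\to\Sigma_E$ is affine and $g_*\calO_X=\bigoplus_{e\ge0}\omega^{-e}$, so Theorem~\ref{main_thm} applies.
\end{proof}

\section{\bf Examples}
\label{sec_ex}

If $\Pi$ is an antichain, then $X_\Pi$ is also the total space of $\alpha_\Pi^{-1}\oplus\beta_\Pi^{-1}$ over $\Sigma_\Pi$.
Applying Theorem~\ref{chain_thm} to this projection gives shorter chains.

\begin{example}
\label{ex_square}
For the unit square, $R$ is the conifold $x_0x_1=y_0y_1$ and $\Sigma_\Pi=\PP^1$.
The chain is the single string $\calO,\calO(1)$, and we recover the semi-steady NCCR of \cite[Example~2.7]{Nak}.
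Here $\Cl(R)\cong\ZZ$, and the maximal Cohen-Macaulay classes are $0$ and $\pm1$.
As $R$ is not regular, the classes occurring in any splitting NCCR of $R$ are exactly two consecutive integers.
\end{example}

\begin{example}
For the $3$-cube, $R$ is given by $x_1y_1=x_2y_2=x_3y_3$.
The surface $\Sigma_\Pi$ is the blow-up of $\PP^2$ in three points, with exceptional curves $D_1,D_2,D_3$.
The chain is
\[
\calO,\quad\alpha,\quad\alpha^2,\quad\calO(-D_1),\quad\calO(-D_2),\quad\calO(-D_3).
\]
Its direct sum is not tilting. Indeed, $\Ext^1_{X_\Pi}(\alpha^2,\calO)$ contains
\[
H^1(\Sigma_\Pi,\beta\otimes\alpha^{-2})=H^1(\Sigma_\Pi,\calO(-D_1-D_2-D_3))\cong k^2.
\]
Proposition~\ref{glue} replaces $\alpha^2$ by an extension of higher rank.
\end{example}

We now turn to Theorem~\ref{nonsplit}.
Let $R_{a,b}$ be the hypersurface $x_0\cdots x_a=y_0\cdots y_b$.
Its toric prime divisors are the $\{x_i=y_j=0\}$.
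So a divisor class is an integer matrix $\chi=(\chi_{ij})$, taken up to adding constants to rows and columns.
For $i<i'$ and $j<j'$ we call
\[
\chi_{i'j'}-\chi_{i'j}-\chi_{ij'}+\chi_{ij}
\]
a \emph{cross difference}. It is \emph{elementary} if $i'=i+1$ and $j'=j+1$.
The elementary cross differences are coordinates on $\Cl(R_{a,b})\cong\ZZ^{ab}$.

\begin{lemma}
\label{five}
Let $M$ be a direct sum of rank one reflexive $R_{2,2}$-modules whose classes have all cross differences in $\{0,1\}$.
Then $M$ does not give an NCCR.
\end{lemma}

\begin{proof}
We have $R_{2,2}=R_{\calO(\Pi)}$, where $\Pi$ consists of two chains $p_1<p_2$ and $q_1<q_2$. Put $X=X_\Pi\subset\Sigma_E$.
The sum of the four elementary cross differences is again a cross difference.
So, for each summand of $M$, at most one of them is nonzero.
The bundle $L_{p_aq_c}$ has one elementary cross difference equal to $-1$, in position $(a,c)$, and the others vanish.
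Since the resolution is small, we get $\End(M)=\End_X(T)$, where $T$ is a sum of line bundles taken from $\calO$ and the four $L_{p_aq_c}^{-1}$.

For a nef line bundle $N$ on $\Sigma_E$ and $L=L_{pq}$, we have $H^{>0}(N\otimes L^{-1})=0$.
This follows from (P1) and the exact sequence $0\to L^{-1}\to\calO^{\oplus2}\to L\to0$.
By \eqref{colim}, we obtain $\Ext^{>0}_X(T,T)=0$.

Suppose that $\End_X(T)$ has finite global dimension. We argue as in \cite{SVB}.
There is a semi-orthogonal decomposition $\Perf X=\langle T^\perp,\thick T\rangle$, and it is orthogonal by \eqref{duality}.
The structure sheaf of a closed point is indecomposable and does not lie in $T^\perp$, so it lies in $\thick T$.
Hence $T^\perp=0$.

On the other hand, the flag $\{\hat0\}\subset\{\hat0,p_1,q_1\}\subset E\setminus\{\hat1\}$ defines an orbit closure $\PP^1\times\PP^1$ contained in $X$.
On it, $L_{p_1q_1}$ and $L_{p_2q_2}$ restrict to $\calO(1,0)$ and $\calO(0,1)$, while $L_{p_1q_2}$ and $L_{p_2q_1}$ are trivial.
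Thus $\calO_{\PP^1\times\PP^1}(-1,-1)$ lies in $T^\perp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsplit}]
Suppose that a finite set $\calM$ of $3\times(b+1)$ matrices represents the summands of a splitting NCCR of $R_{2,b}$.
Choose some rows and columns, and invert the variables belonging to all the others.
The NCCR becomes a Laurent polynomial ring over the endomorphism ring defined by the corresponding submatrices.
Hence these submatrices give an NCCR of the smaller hypersurface.

For two rows and two columns, that is, for a square face, Example~\ref{ex_square} shows that the cross difference takes exactly two consecutive values on $\calM$.
Let $\nu$ be the average of the matrices in $\calM$.
Then no cross difference of $\nu$ is an integer, and the cross differences of each $\chi\in\calM$ are obtained from those of $\nu$ by rounding up or down.

Adding a fixed integer matrix to all elements of $\calM$ does not change the endomorphism ring.
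So we may assume that
\[
\theta_j=\nu_{1j}-\nu_{0j}\qquad\text{and}\qquad\theta_j'=\nu_{2j}-\nu_{1j}
\]
lie in $[0,1)$ for all $j$.
Divide $[0,1)^2$ into four half-open squares of side $1/2$.
As there are at least $65$ columns, one of these squares contains $(\theta_j,\theta_j')$ for $17$ values of $j$.
On these columns, every cross difference of $\nu$ is nonzero and has absolute value less than $1$.

Order these $17$ columns by $\theta_j$.
By the Erd\H{o}s-Szekeres theorem, a sequence of $c^2+1$ distinct real numbers has a monotone subsequence of length $c+1$.
So we find five columns on which $\theta'$ is monotone, and three among them, say $j_0,j_1,j_2$, on which $\theta+\theta'$ is monotone as well.
On these three columns, the difference of any two rows of $\nu$ is strictly monotone.
Reorder the rows so that $\nu_{ij_2}-\nu_{ij_0}$ increases with $i$.

Now all cross differences of the resulting $3\times3$ submatrix of $\nu$ lie in $(0,1)$.
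Hence the corresponding submatrices of $\calM$ have all cross differences in $\{0,1\}$.
They give an NCCR of $R_{2,2}$, which contradicts Lemma~\ref{five}.
\end{proof}

\begin{thebibliography}{VdB3}

\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[Bro]{Bro} N. Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1011.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Derived category of moduli of pointed curves. I}, Algebr. Geom. \textbf{7} (2020), 722--757.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

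\bibitem[HaN]{HaN} N. Hanihara and Y. Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[HH]{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics \textbf{260}, Springer, 2011.

\bibitem[HT]{HT} J. Herzog and Y. Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. \textbf{4} (2002), 277--294.

\bibitem[HiN]{HiN} A. Higashitani and Y. Nakajima, \emph{Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. (N.S.) \textbf{25} (2019), no. 78.

\bibitem[HP]{HP} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), 625--644.

\bibitem[IW]{IW} O. Iyama and M. Wemyss, \emph{Singular derived categories of $\mathbb{Q}$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014), 85--121.

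\bibitem[IY]{IY} O. Iyama and D. Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[KK]{KK} B. Keller and H. Krause, \emph{Tilting preserves finite global dimension}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 563--570.

\bibitem[LM]{LM} A. Losev and Yu. Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. \textbf{48} (2000), 443--472.

\bibitem[MS1]{MS1} A. Malter and A. Sheshmani, \emph{Towards non-commutative crepant resolutions of affine toric Gorenstein varieties}, arXiv:2509.11664.

\bibitem[MS2]{MS2} A. Malter and A. Sheshmani, \emph{Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.

\bibitem[Nak]{Nak} Y. Nakajima, \emph{Semi-steady non-commutative crepant resolutions via regular dimer models}, Algebr. Comb. \textbf{2} (2019), 173--195.

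\bibitem[Nee]{Nee} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Orl]{Orl} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Sch]{Sch} A. Schrijver, \emph{Combinatorial optimization. Polyhedra and efficiency}, Springer, 2003.

\bibitem[SV1]{SV1} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[SV2]{SV2} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities. II}, J. Noncommut. Geom. \textbf{14} (2020), 73--103.

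\bibitem[SVB]{SVB} \v{S}. \v{S}penko and M. Van den Bergh, with an appendix by J. P. Bell, \emph{On the noncommutative Bondal-Orlov conjecture for some toric varieties}, arXiv:1804.02881.

\bibitem[Sta]{Sta} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Ste]{Ste} G. Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem[TU]{TU} Y. Toda and H. Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. \textbf{223} (2010), 1--29.

\bibitem[Tom]{Tom} R. Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252.

\bibitem[VdB1]{VdB1} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[VdB2]{VdB2} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

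\bibitem[VdB3]{VdB3} M. Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, Proceedings of the ICM 2022, arXiv:2207.09703.

\end{thebibliography}

\end{document}
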